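\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\bs{\bar s}
\newcommand\bk{\bar k}
\newcommand\te{\tilde\eta}
\newcommand\tY{\tilde Y}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Dirac masses in a nonlocal model]{Convergence of spikes to Dirac masses\\ in a nonlocal model of pattern formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow limit of a reaction-diffusion-ODE model of early carcinogenesis is known to have unbounded solutions, and these were conjectured to approach sums of Dirac measures. We prove the conjecture, for all values of the parameters and in every dimension, for initial data with nondegenerate maxima. The growth rate, the profile and the mass of the spikes are computed explicitly. More generally, the spikes converge to a member of an explicit self-similar family if and only if the distribution function of the initial datum is regularly varying at its maximum. Without this condition the conjecture may fail.
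\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spikes in reaction-diffusion-ODE systems}

If a diffusing growth factor is coupled to a population of immobile cells, the Turing mechanism may destabilize all nontrivial steady states, constant or not \cite{MKS12}. In simulations one then observes spikes which become ever higher and thinner. H\"arting and Marciniak-Czochra \cite{HMC13} conjectured that such solutions tend to sums of Dirac measures. To study this phenomenon analytically, Marciniak-Czochra, H\"arting, Karch and Suzuki \cite{MHKS} let the diffusion coefficient tend to infinity and stated the same conjecture for the resulting shadow system. This system is the subject of the present work. We refer to \cite{KMM} for the validity of shadow limits on long time intervals, and to \cite{BGM} for a concentration result in a related model in which, unlike here, the selected points are prescribed by a space dependent coefficient.

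\subsection{Problem formulation}

The cell density $u=u(x,t)$ and the concentration $\xi=\xi(t)$ of the growth factor satisfy
\begin{align}
u_t&=\Big(\frac{au\xi}{1+u\xi}-d\Big)u &&\text{for } x\in\Omega,\ t>0,\label{eq1}\\
\xi_t&=-\xi-\xi\int_\Omega u^2\,dx+\kappa_0 &&\text{for } t>0,\label{eq2}\\
u(x,0)&=u_0(x),\qquad \xi(0)=\xi_0,\label{ini}
\end{align}
with positive constants $a,d,\kappa_0$. Throughout, $\Omega\subset\R^n$ is the closure of a bounded open set, $|\Omega|=1$, $\xi_0>0$, and $u_0\in C(\Omega)$ is nonnegative. As in \cite[Theorem 3.1]{MHKS}, we assume that
\[
\Omega_*=\{x\in\Omega: u_0(x)=m_0\},\qquad\text{where } m_0=\max_\Omega u_0,
\]
has measure zero. We also assume $a>d$, since otherwise $u$ decays exponentially. We write
\[
m(t)=\max_\Omega u(\cdot,t),\qquad M(t)=\int_\Omega u\,dx,\qquad E(t)=\int_\Omega u^2\,dx .
\]

The main theorem of \cite{MHKS} requires $2(a-d)\ge1$, $\kappa_0\ge4a$, and
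$\xi_0E(0)>\lambda\kappa_0$, $\xi_0\le(1-\lambda)\kappa_0$ for some $\lambda\in[\frac12,1-\frac{2a}{\kappa_0}]$. Under these assumptions, $\sup_t m(t)=\infty$, $\inf_t\xi(t)=0$, and $u(x,\cdot)$ is bounded for $x\notin\Omega_*$. (The last assertion is the one proved there; its statement contains a misprint.) We are not aware of any later improvement of this theorem.

\subsection{Content of the paper}

We obtain the following results on problem \eqref{eq1}--\eqref{ini}, with no further restriction on $a$, $d$, $\kappa_0$.
\begin{itemize}
\item Every solution tends to zero outside $\Omega_*$. For every unbounded solution, $m(t)\to\infty$ and $\xi(t)\to0$. Unbounded solutions are characterized by three explicit inequalities (Theorem \ref{thm:tri}).
\item An unbounded solution converges to the self-similar spike of index $\alpha\in[0,\infty)$ {\it if and only if} the distribution function of $u_0$ is regularly varying at $m_0$ with index $\alpha$ (Theorem \ref{thm:main}, our main result).
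\item If the global maxima of $u_0$ are interior and nondegenerate, an unbounded solution converges to an explicit sum of Dirac measures (Corollary \ref{cor:dirac}).
\item There are initial data of class $C^N$, with $N$ as large as we wish, for which even the total mass has no limit (Remark \ref{rem:counter}).
\end{itemize}

Our point of view comes from the Lifshitz--Slyozov--Wagner theory of coarsening. The rescaling of the distribution function by the end of its support, and the role of regular variation, are taken from Niethammer and Pego \cite{NP}. For their equation they proved that regular variation is necessary for self-similar behavior and conjectured that it is sufficient. Global convergence was obtained for a linear model by Carr and Penrose \cite{CP}. Conlon and Niethammer \cite{CN} obtained it for a quadratic model, and in a time-averaged sense in general; see also \cite{CD}. These results do not apply to system \eqref{eq1}--\eqref{eq2}, and sufficiency is the difficult part here too. It rests on a Liouville-type property of a limit equation with delayed negative feedback, proved in Appendix \ref{app}. There we compare upper and lower limits in the spirit of Wright \cite{W}.

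\section{Three types of long-time behavior}

\subsection{Preliminary properties of solutions}

By \cite[Proposition 2.1]{MHKS}, problem \eqref{eq1}--\eqref{ini} has a unique global solution, $u\ge0$, $\xi>0$, and both $\xi$ and $M$ are bounded. Equation \eqref{eq1} gives $-2dE\le E'\le 2(a-d)E$. Multiplying it by $1+u\xi$ and integrating, we get
\begin{equation}\label{mass}
M'+dM=\xi E\Big(a-d-\frac{E'}{2E}\Big).
\end{equation}

Let $U(v,t)$ solve \eqref{eq1}, with the given function $\xi$, and $U(v,0)=v$. Then $u(x,t)=U(u_0(x),t)$ and $m(t)=U(m_0,t)$. For $v'>v>0$, the ratio $U(v',t)/U(v,t)$ is nondecreasing in $t$. In particular, $E/m^2$ is nonincreasing.

\begin{lemma}\label{lem:decay}
If $v<m_0$, then $U(v,t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The function $U(v,\cdot)$ is bounded, because $U(v,t)\,|\{u_0>v\}|\le M(t)$. The quantity $\rho=\xi'/\xi$ satisfies $\rho'=-(\rho+1+E)\rho-E'$, which is negative when $\rho>2d$. Hence $w=U(v,t)\xi$ satisfies $w'\le Cw$.

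Suppose that $U(v,t)\not\to0$, and fix $v'\in(v,m_0)$. The nondecreasing ratio $r=U(v',t)/U(v,t)>1$ is bounded along a sequence of times, so it is bounded. Since
\[
\frac{r'}{r}=\frac{a(r-1)w}{(1+w)(1+rw)},
\]
$w$ spends a finite time in each compact subset of $(0,\infty)$. As $w'\le Cw$, it crosses each interval upwards only finitely many times. Therefore $w\to0$ or $w\to\infty$. By \eqref{eq1}, $U(v,t)\to0$ in the first case and $U(v,t)\to\infty$ in the second. Both are contradictions.
\end{proof}

\subsection{Extinction, threshold and unbounded growth}

We put $W_0=d/(a-d)$ and $L=2(1+2d)W_0/\kappa_0$.

\begin{theorem}\label{thm:tri}
We have $u(x,t)\to0$ locally uniformly in $\Omega\setminus\Omega_*$, and exactly one of the following holds as $t\to\infty$:
\begin{itemize}
\item[i.] $m(t)\to0$ and $\xi(t)\to\kappa_0$;
\item[ii.] $m(t)\to W_0/\kappa_0$ and $\xi(t)\to\kappa_0$;
\item[iii.] $m(t)\to\infty$, $E(t)\to\infty$, $\xi(t)\to0$ and $\xi(t)E(t)\to\kappa_0$.
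\end{itemize}
Case {\rm iii} occurs if and only if, at some time $t\ge0$,
\begin{equation}\label{crit}
m>L,\qquad m^2\xi>W_0L,\qquad 2W_0L\,E<\kappa_0m^2 .
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:decay}. If $m$ is bounded, then $E\to0$ by dominated convergence, and so $\xi\to\kappa_0$. Given $\varepsilon>0$, if $|m-W_0/\kappa_0|>\varepsilon$ at a sufficiently large time, then \eqref{eq1} drives $m$ to $0$ or to $\infty$. Hence i or ii holds.

Let $m$ be unbounded and fix $E_1>0$. If $t\ge1$ and $E(t)\le E_1$, then $E\le E_1e^{2d}$ on $[t-1,t]$, and \eqref{eq2} gives $\xi(t)\ge c=c(E_1)>0$. At such times, for every $K>0$,
\[
\frac{E'}2=(a-d)E-a\int_\Omega\frac{u^2\,dx}{1+u\xi}\ge\Big(a-d-\frac a{Kc}\Big)E-a\int_\Omega\min\{u,K\}^2\,dx .
\]
The last integral tends to zero. Choosing $K$ large, we see that $E=E_1$ implies $E'>0$ for large $t$. Thus either $E>E_1$ for all large $t$, or $E\le E_1$ for all large $t$. In the latter case $\xi\ge c$, and $cU(v,t)>W_0$ for some $v<m_0$ and some large $t$. Then $U(v,\cdot)$ increases from that time on, contrary to Lemma \ref{lem:decay}. So $E\to\infty$, and $m\to\infty$. Now \eqref{eq2} gives $(\xi E)'=E\,[\kappa_0-(1+o(1))\xi E]$, and iii follows.

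In case iii we have $E/m^2\le M/m\to0$, so \eqref{crit} holds for large $t$. Conversely, conditions \eqref{crit} persist in time. The third one does because $E/m^2$ is nonincreasing. If $m\ge L$ and $m^2\xi=W_0L$, then
\[
(m^2\xi)'\ge\kappa_0m^2-W_0L(1+2d+E)>\tfrac12\kappa_0L^2-W_0L(1+2d)=0 .
\]
If $m=L$ and $m^2\xi>W_0L$, then $m\xi>W_0$ and $m'>0$. Finally, $m>L>W_0/\kappa_0$ excludes i and ii.
\end{proof}

The solutions considered in \cite[Theorem 3.1]{MHKS} belong to case iii. In this case, identity \eqref{mass} yields
\begin{equation}\label{mass2}
\Big(M+\frac{\kappa_0}2\log E\Big)'=\kappa_0(a-d)-dM+o(1).
\end{equation}

\section{Formation of Dirac masses}

The behavior of an unbounded solution is governed by the function
\[
\mu(r)=\big|\{x\in\Omega:(1+r)u_0(x)>m_0\}\big|,\qquad r>0,
\]
which is positive and nondecreasing. It is called {\it regularly varying with index $\alpha$} if $\mu(\lambda r)/\mu(r)\to\lambda^\alpha$ as $r\to0$ for every $\lambda>0$. By monotonicity, this convergence is locally uniform in $\lambda$, and it implies that for some $C,N>0$
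\begin{equation}\label{doubling}
\mu(r')\le C(r'/r)^N\mu(r)\qquad\text{for all } 0<r\le r'.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(u,\xi)$ be an unbounded solution of problem \eqref{eq1}--\eqref{ini}. For $\alpha\in[0,\infty)$, let $\gamma$ be the unique root in $[0,a-d)$ of
\begin{equation}\label{gamma}
a\gamma=\alpha(d+\gamma)(a-d-\gamma),
\end{equation}
and put $k=\gamma/(d+\gamma)$ and $W_\alpha=(d+\gamma)/(a-d-\gamma)$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The function $\mu$ is regularly varying with index $\alpha$.
\item[(b)] The total mass satisfies
\[
\lim_{t\to\infty}\int_\Omega u(x,t)\,dx=M_\alpha\equiv\frac{\kappa_0}{d}\Big(a-d-\frac\gamma2\Big).
\]
\item[(c)] We have $m'/m\to\gamma$, $m\xi\to W_\alpha$ and, for every $q\in(0,1)$,
\[
m(t)\,\big|\{x:u(x,t)>qm(t)\}\big|\to\frac{\kappa_0}{2W_\alpha}\,\frac{q^{-k}(1-q)^\alpha}{\mathrm B(2-k,1+\alpha)},
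\]
where $\mathrm B$ is the Euler beta function.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:dirac}
Suppose that $\Omega_*$ consists of interior points $x_1,\dots,x_p$, near which $u_0$ is of class $C^2$, and that $H_i=|\det D^2u_0(x_i)|\ne0$. If the solution is unbounded, then {\rm(c)} holds with $\alpha=n/2$, and
\[
u(\cdot,t)\rightharpoonup M_{n/2}\,\frac{\sum_iH_i^{-1/2}\delta_{x_i}}{\sum_iH_i^{-1/2}}
\qquad\text{weakly as measures.}
\]
\end{cor}

\begin{rem}
In the simulations of \cite[Remark 1.1]{MHKS}, $n=1$, $a=2$, $d=1$ and $\kappa_0=65/8$. The data of the single spike, spike competition and double spike patterns satisfy \eqref{crit} at $t=0$, and Corollary \ref{cor:dirac} applies to them. In all three cases the growth rate is $\gamma=\sqrt5-2$ and the limiting mass is $\frac{65}{16}(4-\sqrt5)$.
\end{rem}

We prepare the proof of Theorem \ref{thm:main} by a change of variables and two lemmas. From now on, the solution is unbounded.

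\subsection{Rescaled problem}

Let $\delta=d/a$, $q=u/m$, and
\[
X=\frac1{m\xi},\qquad\theta=\frac1{1+X},\qquad\eta=1-\theta,\qquad
s=\frac q{\eta+\theta q},\qquad \bs=1-s,\qquad l=1-\theta s .
\]
Then $u\xi/(1+u\xi)=\theta s$, and
\begin{equation}\label{alg}
l=\frac X{q+X}=\eta+\theta\bs,\qquad q\,\partial_qs=sl,\qquad \bs\,\frac q{1-q}=\eta s .
\end{equation}
We introduce a new time by $d\tau=a\theta\,dt$ and put $\nu=\eta^{-1}d\eta/d\tau$. Equation \eqref{eq1} defines {\it characteristics} in the strip $0<q<1$. With a dot denoting the $\tau$-derivative along them,
\begin{equation}\label{char}
\dot q=-q\bs,\qquad \dot s=-s\bs(\nu+l),\qquad \dot m=(1-\delta/\theta)m .
\end{equation}

Define $R=R(q,\tau)$ by $U(m_0/(1+R),t)=qm(t)$. It is constant along characteristics and $R(q,0)=1/q-1$. Since $\frac d{d\tau}\log(1/q-1)=l\ge\eta$,
\begin{equation}\label{Rsmall}
R(q,\tau)\le(1/q-1)\exp\Big(-\int_0^\tau\eta\Big).
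\end{equation}
The function $B=-q\,\partial_q\log R$ satisfies $\dot B=-slB$. Writing $B=\frac q{1-q}+\te(q,\tau)$ and using \eqref{alg}, we find that
\begin{equation}\label{relax}
\dot\te=sl\,(\eta-\te),\qquad \te(q,0)=1 .
\end{equation}
In particular, $0\le\te\le1$. Finally, let
\[
G(q,\tau)=\frac{2m}{\kappa_0}\,|\{u>qm\}|=\frac{2m}{\kappa_0}\,\mu(R(q,\tau)).
\]
By \eqref{char}, the bound on $M$, and Theorem \ref{thm:tri},
\begin{equation}\label{G}
\dot G=(1-\delta/\theta)G,\qquad qG\le C,\qquad
\hat X\equiv\int_0^1qG\,dq=\frac E{\kappa_0m}=(1+o(1))X .
\end{equation}

\begin{lemma}\label{lem:bounds}
We have $\liminf\theta\ge\delta$, and so $\tau\to\infty$. If \eqref{doubling} holds, then also $\liminf X>0$.
\end{lemma}

\begin{proof}
Since $E/m^2$ is nonincreasing, $\hat X'/\hat X\le m'/m=a(\theta-\delta)$. As $\hat X/X\to1$, this gives $\limsup X\le1/W_0$, which is the first assertion.

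Assume \eqref{doubling}. Fix $K\ge1$ and $X_1>0$ such that $\delta(1+X_1)+N/K\le1$ and $q_1\equiv KX_1\le1/4$. Suppose that $X\le X_1$ on $[\tau_1,\tau_2]$. On this interval, $\dot m/m\ge N/K$ and, for $q\ge q_1$,
\[
\partial_\tau\log R=-\bs B\ge-\frac{\bs}{1-q}=-l\ge-\frac1K .
\]
By \eqref{doubling}, it follows that
\begin{equation}\label{Gmon}
G(q,\tau_2)\ge C^{-1}G(q,\tau_1)\qquad\text{for } q\ge q_1 .
\end{equation}
This proves the claim if $X\le X_1$ for all large $\tau$. Otherwise, it suffices to consider large $\tau_1$ with $X(\tau_1)=X_1$. Then $\hat X(\tau_1)\ge X_1/2$ and, since $qG\le C$, there is a fixed $q_0\in(0,q_1)$ such that $\int_{q_0}^1qG(q,\tau_1)\,dq\ge X_1/4$. Moreover, $B\le2$ for $q\le1/2$, so \eqref{doubling} gives $G(q_0,\tau_1)\le C'G(2q_1,\tau_1)$ with $C'$ independent of $\tau_1$. As $G$ is nonincreasing in $q$, the integral $\int_{q_1}^1qG(q,\tau_1)\,dq$ is bounded below by a fixed positive constant. By \eqref{Gmon}, so is $\hat X(\tau_2)$.
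\end{proof}

\begin{lemma}\label{lem:limit}
Assume {\rm(a)} and let $\eta_-=\liminf\eta$, $\eta_+=\limsup\eta$. Then $0<\eta_-\le\eta_+<1$. Every sequence $\tau_i\to\infty$ has a subsequence along which the translates of $(\eta,\te,G)$ by $\tau_i$ converge pointwise. The limit, denoted by the same letters, is defined for all $\tau\in\R$. It satisfies $\eta_-\le\eta,\te\le\eta_+$, the differential equation in \eqref{relax}, and
\begin{equation}\label{limit}
\dot G=\Big(1-\frac\delta\theta\Big)G,\quad
-q\,\partial_q\log G=\alpha\Big(\frac q{1-q}+\te\Big),\quad 0<qG\le C,\quad\int_0^1qG\,dq=X .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\eta_\pm$ follow from Lemma \ref{lem:bounds}. The function $\log\hat X$ is Lipschitz for large $\tau$, and $\hat X/X\to1$. Hence the translates of $\eta$, and with them the characteristics, converge locally uniformly along a subsequence. On the backward characteristic from a point $(q,\tau)$ we have $sl\ge q\inf\eta>0$. So, by \eqref{relax}, $\te$ is an average of the past values of $\eta$ with an exponentially decaying weight. Therefore the translates of $\te$ converge, and the limit lies in $[\eta_-,\eta_+]$.

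By \eqref{Rsmall}, $R(q,\tau)\to0$ for each $q$. Thus (a) shows that $G(q,\cdot)/G(q',\cdot)$ converges, locally uniformly in $q$ and $q'$, to $\exp(\alpha\int_q^{q'}B\,dq/q)$, with $B$ formed from the limit of $\te$. We choose the subsequence so that $G(\frac12,\tau_i)$ converges. Then \eqref{G} gives convergence at all other times, and \eqref{limit} follows by dominated convergence.
\end{proof}

We call these limits {\it entire solutions}. Let $\theta_*=(d+\gamma)/a$ and $\eta_*=1-\theta_*$. By \eqref{gamma}, we have $k=1-\delta/\theta_*=\alpha\eta_*$. The following result is proved in Appendix \ref{app}.

\begin{prop}\label{prop:rigid}
If {\rm(a)} holds, then $\eta_-=\eta_+=\eta_*$.
\end{prop}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(c). By Proposition \ref{prop:rigid}, $\theta\to\theta_*$, that is, $m\xi\to W_\alpha$ and $m'/m=a\theta-d\to\gamma$. Every entire solution has $\te\equiv\eta_*$. So \eqref{limit} forces $G=G_*\equiv c_*q^{-k}(1-q)^\alpha$, where $1/c_*=W_\alpha\mathrm B(2-k,1+\alpha)$.

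(c)$\Rightarrow$(b). The ratio $E/m$ tends to $c=\kappa_0/W_\alpha$. Hence $\tilde M=M+\frac{\kappa_0}2\log\frac E{cm}$ equals $M+o(1)$. By \eqref{mass2}, $\tilde M'=d(M_\alpha-\tilde M)+o(1)$, and (b) follows.

(b)$\Rightarrow$(a). Let $\xi_1=\kappa_0E^{-1}\exp(-2(M-M_\alpha)/\kappa_0)$. Then $\xi_1/\xi\to1$ and, by \eqref{mass2}, $\xi_1'/\xi_1\to-\gamma$. Uniformly in $v$, the function $w=U(v,t)\xi_1$ satisfies
\[
\frac{w'}w=a\Big(\frac w{1+w}-\theta_*\Big)+o(1).
\]
If $m\xi_1>W_\alpha+\varepsilon$ at a sufficiently large time, then $w\to\infty$ for some $v<m_0$, contrary to Lemma \ref{lem:decay}. If $m\xi_1<W_\alpha-\varepsilon$ at such a time, then $m\xi\to0$, contrary to Lemma \ref{lem:bounds}. Hence $\theta\to\theta_*$, and $\te\to\eta_*$ by \eqref{relax}.

Put $T(q)=\eta_*^{-1}\log(1-q)-\log q$, so that $e^{kT}=q^{-k}(1-q)^\alpha$. For $\theta\equiv\theta_*$, the characteristics are given by $\dot T=1$. Let $\tau_i\to\infty$. By Helly's theorem, $G(\cdot,\tau_i)$ converges along a subsequence. Then, by \eqref{G}, for every $\tau$ and almost every $q$,
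\[
G(q,\tau_i+\tau)\to e^{kT(q)}H(T(q)-\tau),\qquad\text{and}\qquad
\int_0^1q\,e^{kT(q)}\big[H(T(q)-\tau)-c_*\big]\,dq=0 .
\]
The function $H$ is bounded because $qG\le C$. In the variable $T$, the last relation is a convolution equation whose integrable kernel has the Fourier transform
\[
\int_0^1q\,e^{(k+i\lambda)T(q)}\,dq=\mathrm B\big(2-k-i\lambda,\,1+\alpha+i\lambda/\eta_*\big)\ne0,\qquad\lambda\in\R .
\]
By Wiener's theorem \cite[Ch.~9]{Rudin}, a bounded function which is annihilated by convolution with an integrable kernel having a nowhere vanishing Fourier transform is zero almost everywhere. So $H=c_*$ and, by monotonicity in $q$, $G(q,\tau)\to G_*(q)$ for every $q$.

With $r(\tau)=R(\frac12,\tau)$ and $\lambda=\exp\{\eta_*(T(q)-T(\frac12))\}$, we have thus obtained
\[
\frac{R(q,\tau)}{r(\tau)}\to\lambda,\qquad\frac{\mu(R(q,\tau))}{\mu(r(\tau))}\to\lambda^\alpha .
\]
Here $\lambda$ ranges over $(0,\infty)$, and $r(\tau)$ is continuous and tends to zero. Since $\mu$ is monotone, (a) follows.
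\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dirac}]
By Taylor's formula, the part of $\{(1+r)u_0>m_0\}$ near $x_i$ has measure $(c+o(1))H_i^{-1/2}r^{n/2}$ as $r\to0$, with $c$ independent of $i$. So (a) holds with $\alpha=n/2$. Moreover, the averages of $\varphi\in C(\Omega)$ over these sets converge to $\bar\varphi=\sum_iH_i^{-1/2}\varphi(x_i)/\sum_iH_i^{-1/2}$. Write
\[
\int_\Omega(\varphi-\bar\varphi)u\,dx=\int_0^{m}\int_{\{u>z\}}(\varphi-\bar\varphi)\,dx\,dz .
\]
The levels $z\le\varepsilon$ contribute $O(\varepsilon)$. For $z>\varepsilon$, Lemma \ref{lem:decay} shows that $\{u>z\}=\{(1+r)u_0>m_0\}$ with $r\to0$ uniformly in $z$. These levels therefore contribute $o(1)M(t)$, and it remains to use (b).
\end{proof}

\begin{rem}[Failure of convergence]\label{rem:counter}
We have $1\le E\le Mm\le Ce^{(a-d)t}$ for large $t$. By \eqref{mass2}, a limit of $M(t)$ must therefore be one of the numbers $M_\alpha$, or else $M_\infty=\kappa_0(a-d)/(2d)$, in which case $t^{-1}\log E\to a-d$. Under \eqref{doubling} the latter is impossible, because $\limsup m'/m<a-d$ by Lemma \ref{lem:bounds}. So, under \eqref{doubling}, the mass converges if and only if $\mu$ is regularly varying.

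For example, let $x_0$ be an interior point of $\Omega$, $N\ge1$ an integer, and
\[
u_0(x)=\frac{m_0}{1+K|x-x_0|^{2N}(2+\sin\log|x-x_0|)}\in C^{2N-1}(\Omega).
\]
For large $K$ and $m_0$, conditions \eqref{crit} hold at $t=0$. For small $r$, the quotient $\mu(r)/r^{n/(2N)}$ is a positive, continuous, nonconstant periodic function of $\log r$. Thus \eqref{doubling} holds but $\mu$ is not regularly varying, and $u(\cdot,t)$ has no weak limit.

We do not characterize the data for which $M(t)\to M_\infty$, and we make no claim about the model with a finite diffusion coefficient.
\end{rem}

\appendix

\section{Entire solutions are stationary}\label{app}

Here we prove Proposition \ref{prop:rigid}. All functions below refer to entire solutions. Each of the values $\eta_\pm$ is attained by one of them at $\tau=0$.

\subsection{Identities}

Let $\av f=X^{-1}\int_0^1f\,qG\,dq$, which is an average by \eqref{limit}. Put
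\[
Y=\alpha\eta,\quad \tY=\alpha\te,\quad J=sY+\bs\tY,\quad j=\av J,\quad\beta=\av s,\quad\chi=s(2+l)\in[2s,3s].
\]
By \eqref{alg} and \eqref{limit}, $J=-\bs q\,\partial_q\log G$ and $\partial_\tau\log G=1-\delta/\theta-J$. Since $\dot X/X=\nu/\theta$, the constraint in \eqref{limit} gives
\begin{equation}\label{nu0}
\nu=\theta-\delta-\theta j .
\end{equation}
At the times when $\eta=\eta_\pm$ we have $\nu=0$. If $\alpha=0$, then $j=0$, so $\theta=\delta$ at these times, and the proof is complete.

Let $\alpha>0$. We set $\bk=1-k$ and $\epsilon=\bk/\alpha$. Since $\delta=\theta_*\bk$, equation \eqref{nu0} becomes
\begin{equation}\label{nu}
\dot Y=\nu Y,\qquad\nu=\theta(k-j)+\epsilon(k-Y).
\end{equation}
The derivatives $\partial_q(q^2G\bs)$ and $\partial_q(q^2Gs\bs)$ have zero integrals over $(0,1)$. This means that
\begin{equation}\label{ibp}
\av\chi=2-j,\qquad\av{s\,[\,2\bs-J+(1-2s)l\,]}=0 .
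\end{equation}
Along characteristics $\dot J=s\nu J$, and the measure $qG\,dq/X$ grows at the rate $\chi-2+j$. Hence
\begin{equation}\label{jdot}
\dot j=\nu\av{sJ}+\av{\chi(J-j)} .
\end{equation}

Put $Y_\pm=\alpha\eta_\pm$. As $Y_-\le j\le Y_+$, formula \eqref{nu} at the extremal times shows that $A_+=Y_+-k$ and $A_-=k-Y_-$ are nonnegative, and that
\begin{equation}\label{extr}
j\le k\ \text{ when } Y=Y_+,\qquad j\ge k\ \text{ when } Y=Y_- .
\end{equation}
Note that $A_-<k<1$. We assume that $\max A_\pm>0$ and look for a contradiction.

We shall use the following notation, with either choice of sign. Given $A\ge A_\mp$, let
\begin{equation}\label{hD}
h=A\pm(Y-k)\ge0,\qquad D=A\pm(\tY-k)\ge0 .
\end{equation}
Then $\pm(k-J)=A-sh-\bs D$, and $3\beta\ge2-j\ge1+k-j$ by \eqref{ibp}. Consequently,
\begin{equation}\label{speed}
\pm(k-j)(3\pm h)\le3A-h .
\end{equation}

Finally, suppose that $|\tY-k'|\le A'$ and, at a certain time, $Y=k'\pm A'$. With $D=A'\pm(\tY-k')$, we then have $J=k'\pm[A'(2s-1)+\bs D]$. Since $2\beta=2-j-\av{sl}$, relations \eqref{ibp} give at that time
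\begin{align}
\av{\bs D-A'sl}&=\pm(j-k')+A'(j-1),\label{I1}\\
\av{s(1-2s)(l+1\pm A')}&=\pm\av{s\bs D}-(1-k')\beta .\label{I2}
\end{align}

\subsection{Two lemmas}

\begin{lemma}\label{lem:k}
We have $k>3/4$, and therefore $\epsilon<\bk/k<1/3$.
\end{lemma}

\begin{proof}
Let $A=\max A_\pm$ and consider a time when $Y=k\pm A$. Then $\pm(j-k)\ge A(2\beta-1)$. Since $\nu=0$, formula \eqref{nu} gives $\theta(2\beta-1)+\epsilon\le0$. By \eqref{nu0} and \eqref{ibp}, $\theta(2\beta-1)=\delta-\av{\theta s(1-\theta s)}\ge\delta-\frac14$. It remains to observe that $\alpha>k$ and $\delta+\epsilon=\bk(\theta_*+1/\alpha)>\bk$.
\end{proof}

The next lemma says that $\tY$ follows $Y$ at a definite rate. Let $\omega=s/\bs$ and $g=\bs(3s-1)$. Then
\begin{equation}\label{g}
g\le\min\{\tfrac13,\tfrac14\omega\},
\end{equation}
because $s-4\bs^2(3s-1)=(2s-1)^2(4-3s)$.

\begin{lemma}\label{lem:sub}
Let $h,D$ be as in \eqref{hD}. Let $c(\tau)$ be bounded and Lipschitz, and suppose that, for almost every $\tau$ and all $s\in(0,1)$,
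\begin{equation}\label{sub}
\dot c+(2s-1)\nu c\le(1+\eta\omega)(h-cg).
\end{equation}
Then $D\ge c\,s\bs$.
\end{lemma}

\begin{proof}
By \eqref{relax}, $\dot D=sl(h-D)$. Since $l/\bs=1+\eta\omega$, condition \eqref{sub} and equation \eqref{char} say that $f=cs\bs$ satisfies $\dot f\le sl(h-f)$. The function $D-f$ is bounded, and $sl$ is bounded away from zero on each backward characteristic. So $D-f\ge0$.
\end{proof}

\subsection{The upper deviation is smaller than the lower one}

\begin{lemma}\label{lem:up}
We have $A_+<A_-$.
\end{lemma}

\begin{proof}
Use the upper signs in \eqref{hD} with $A=A_-$. By \eqref{speed} and \eqref{extr}, $Y_+-Y_-\le3A$. So $A>0$ and $z=h/A\in[0,3]$. By \eqref{nu} and \eqref{speed},
\begin{equation}\label{V}
\nu\le\theta V+\epsilon(A-h)_+,\qquad\text{where}\quad V=\frac{3A-h}{3+h}\ge(A-h)_+ .
\end{equation}

{\it Step 1.} We verify \eqref{sub} for $c=(1+\eta)\zeta h$, where $\zeta=\min\{1,z/2\}$. By \eqref{g}, the right-hand side is at least $h(1-\zeta g)$. The left-hand side equals
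\[
h\nu\big[\eta\zeta+(1+\eta)(\Lambda+(2s-1)\zeta)\big],
\]
where $\Lambda=Y/A$ for $z<2$ and $\Lambda=Y/h$ for $z>2$. (At almost every time with $z=2$ we have $\nu=0$.) Since $Y\ge h$, we have $\Lambda\ge\zeta$, and \eqref{sub} is clear for $\nu\le0$.

Let $\nu>0$ and $\nu_1=(1+\eta)\nu$. By \eqref{nu0}, $\nu_1\le1-\eta^2$, so $(1+\eta)(1+\nu_1)\le3$. Maximizing in $s$, we get
\[
\eta\nu+g+(2s-1)\nu_1\le\eta\nu+\tfrac13(1+\nu_1+\nu_1^2)\le\tfrac13+\nu_1 .
\]
It thus suffices to show that $\nu_1(\Lambda+\zeta)\le1-\zeta/3$.

For $z>2$ we have $\nu_1\le V\le h/(6+2h)$ and $Y\le1+h$. Hence $\nu_1(\Lambda+\zeta)\le(1+2h)/(6+2h)<2/3$, because $h\le3$.

For $z<2$, note that $\epsilon Y=\eta\bk$ and $Y\ge\eta\bk$. Since $\eta+\eta^2-1\le\eta^3$, we have
\[
(1+\eta)(\theta Y+\eta\bk)\le Y+\bk=1-A+h .
\]
Together with \eqref{V} and $\epsilon<1/3$, this yields
\[
\nu_1(\Lambda+\zeta)=\frac{\nu_1}A\Big(Y+\frac h2\Big)\le\frac{3-z}{3+h}\Big(1-A+\frac32h\Big)+\frac A3z(1-z)_+ .
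\]
The first term on the right equals
\[
1-\frac z6-\frac{3(1-A)z+2A(3-2z)^2}{6(3+h)} .
\]
For $z\le1$ the last fraction is at least $A/12$, and so it absorbs the second term. This proves \eqref{sub}.

{\it Step 2.} Suppose that $A_+\ge A_-$. Let $k'=(Y_++Y_-)/2\ge k$ and $A'=(Y_+-Y_-)/2$. At a time when $Y=Y_+$, Lemma \ref{lem:sub} gives $D\ge2(1+\eta)A's\bs$. With $\lambda=(1+3\eta)/(3+\eta+2A')\in(0,1)$, we have
\[
2(1+\eta)\bs^2-l\ge\lambda(1-2s)(l+1+A').
\]
Indeed, the difference of the two sides is a convex quadratic polynomial with a double zero at $s=1/2$. By \eqref{I1} and \eqref{I2}, it follows that $j-k'+A'(j-1)\ge-A'\lambda\beta(1-k')$, that is,
\[
(1+A')j\ge(1+A'\lambda\beta)k'+A'(1-\lambda\beta)>(1+A')k .
\]
This contradicts \eqref{extr}.
\end{proof}

From now on we use the lower signs in \eqref{hD}. Applying \eqref{speed} with $A=A_+$ at a time when $Y=Y_-$, we get $A_-\le2A_+$ by \eqref{extr}. In the rest of the proof $A=A_-$, so that
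\begin{equation}\label{down}
0<h=k+A-Y\le2A,\qquad j-k\le\frac{3A-h}{3-h},\qquad\alpha>Y_+\ge k+\frac A2 .
\end{equation}
We also note that $\theta+\epsilon=1-(Y-\bk)/\alpha\le1$ whenever $Y\ge k$. The two lemmas below contradict each other, which completes the proof of Proposition \ref{prop:rigid}.

\subsection{Small lower deviations}

\begin{lemma}
We have $A>1/2$.
\end{lemma}

\begin{proof}
Suppose that $A\le1/2$. Put
\[
z=\frac hA,\qquad\zeta=\frac3{10}z^2\le\frac65,\qquad\eta_0=\eta_-,\qquad\theta_0=1-\eta_0,\qquad b=1+\frac75\eta_0 .
\]

{\it Step 1.} We verify \eqref{sub} for $c=b\zeta h$. The left-hand side equals $bh\,\zeta\nu(2s-1-3Y/h)$. We claim that
\begin{equation}\label{Gamma}
\zeta\nu\Big(2s-1-\frac{3Y}h\Big)\le\Gamma+\frac\zeta2(1-2s)_+,\qquad
\Gamma\equiv\theta_0\min\Big\{\frac34,1-\frac\zeta3\Big\}+\frac1{16}\mathbf 1_{\{z<1\}} .
\end{equation}
If $\nu>0$, then $\nu\le\theta_0$, $Y\ge1/4$ and $h\le1$. So the left-hand side of \eqref{Gamma} is at most $\theta_0\zeta/4\le\Gamma$.

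If $\nu\le0$, then \eqref{nu} and \eqref{down} give $|\nu|\le A\le1/2$ and
\[
\frac{3\zeta Y|\nu|}h\le\frac9{10}\theta_0\,z(3-z)\,\frac{1+A-Az}{3-Az}+\frac9{10}\bk\,z(1-z)_+ .
\]
The last term is at most $1/16$. The fraction is monotone in $A\in[0,\frac12]$. For $z\ge3/2$ it is at most $1/3$, and $\frac3{10}z(3-z)\le\min\{\frac34,1-\frac\zeta3\}$ because $(2z-5)(z-2)\ge0$. For $z\le3/2$ it is at most $(3-z)/(6-z)$. In this range $1-\zeta/3>3/4$ and $z(3-z)^2/(6-z)\le5/6$: the numerator is at most $4$, which settles $z\le6/5$, and the quotient decreases on $[\frac65,\frac32]$. This proves \eqref{Gamma}.

Next,
\[
g+\tfrac12(1-2s)_+\le\hat g\equiv\min\big\{\tfrac13,\tfrac2{15}+\tfrac3{20}\omega\big\} .
\]
For $s\ge1/2$ this follows from \eqref{g}. For $s\le1/2$ the left-hand side is $3s\bs-\frac12\le\frac14$, and we use $\omega\ge(25s-4)/9$ and $3s^2-\frac{31}{12}s+\frac{17}{30}>0$. Since $b\zeta<3$ and $\eta\ge\eta_0$, condition \eqref{sub} is reduced to
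\[
b\Gamma\le(1+\eta_0\omega)(1-b\zeta\hat g).
\]
The right-hand side is concave in $\omega$ on $[0,\frac43]$ and increasing afterwards, so we check two points. For $\omega=0$,
\[
b\big(\Gamma+\tfrac2{15}\zeta\big)\le b\big(\tfrac34\theta_0+\tfrac4{25}\big)=0.91+0.524\eta_0-1.05\eta_0^2<1 .
\]
For $\omega=4/3$ and $z\ge1$, it suffices that $b\theta_0(1-\zeta/3)\le(1+\frac43\eta_0)(1-b\zeta/3)$. This inequality is affine in $\zeta$. It holds for $\zeta=0$, since $b\theta_0\le1+\frac25\eta_0$, and for $\zeta=6/5$, where the two sides differ by $\frac7{75}\eta_0^2$. For $\omega=4/3$ and $z<1$,
\[
b\Gamma\le\tfrac9{10}+\tfrac25\eta_0\le\big(1+\tfrac43\eta_0\big)\big(1-\tfrac1{10}b\big)\le\big(1+\tfrac43\eta_0\big)\big(1-\tfrac13b\zeta\big).
\]

{\it Step 2.} Consider a time when $Y=Y_-$. Then $\eta=\eta_0$ and $D\ge cs\bs$ with $c=\frac{12}5bA$. We regard $l=\eta_0+\theta_0\bs$ as a function of $\bs$, and put $\sigma=5/12$ and $l_1=l(\sigma)=(5+7\eta_0)/12$. Thus $c\sigma^2=Al_1$. Since $\bs(\bs-\sigma)^2\ge0$,
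\[
(1-2s)(l+1-A)+cs\bs^2\le\Pi(\bs)\equiv(2\bs-1)(l+1-A)+c\big(\tfrac16\bs^2+\sigma^2\bs\big).
\]
By \eqref{down}, $\eta_0\le(1-A)/(1+A/2)\le1-\frac65A$, so $l_1\le1-\frac7{10}A$. Therefore
\[
12\,\Pi(\sigma)=l_1(7A-2)-2+2A\le0 .
\]
This is obvious for $A\le2/7$, and otherwise follows from $4.9A^2-10.4A+4>0$ on $[0,\frac12]$. Moreover, $\Pi'(\sigma)\ge(5+4\eta_0)/3$. Hence
\[
\lambda\equiv\frac{A(1+\frac{19}5\eta_0)}{\Pi'(\sigma)}\le A\min\Big\{b,\frac85\Big\}<1 .
\]
The quadratic polynomial $c\bs^2-Al-\lambda\Pi(\bs)$ has the leading coefficient $c(1-\lambda/6)-2\lambda\theta_0\ge0$ and a critical point at $\bs=\sigma$, where its value is $-\lambda\Pi(\sigma)\ge0$. So it is nonnegative. By \eqref{I1} and \eqref{I2} with $k'=k$ and $A'=A$, we obtain
\[
0\le\big\langle(1-\lambda s)\bs D-Asl-\lambda s(1-2s)(l+1-A)\big\rangle=(k-j)(1-A)-\bk(A-\lambda\beta).
\]
But $j\ge k$ by \eqref{extr}, and $\beta\le(2-j)/2<5/8$, so that $\lambda\beta<A$. The right-hand side is thus negative, a contradiction.
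\end{proof}

\subsection{Large lower deviations}

\begin{lemma}
We have $A\le1/2$.
\end{lemma}

\begin{proof}
Suppose that $P=1-A\in(0,\frac12)$. Let $y=Y+\bk$, so that $P\le y<2-P$ and $h=2-P-y$. Put
\[
w=j-\max\{k,1-\delta/\theta\},\qquad\Phi(y)=\Big(1-\frac P2\Big)\Big(1-\frac Py\Big)\in[0,1).
\]
By \eqref{nu0}, $-\nu\ge\theta w$. We claim that
\begin{equation}\label{claim}
\text{both one-sided derivatives of } w-\Phi(y) \text{ are negative whenever } w=\Phi(y).
\end{equation}
This gives a contradiction. Indeed, on an entire solution with $Y(0)=Y_-$ we have $w=0=\Phi(y)$ at $\tau=0$. By \eqref{claim}, $w>\Phi(y)$ for all $\tau<0$. Then $\dot Y<-\theta Y\Phi(y)$ for $\tau<0$, and $Y$ is unbounded as $\tau\to-\infty$.

To prove \eqref{claim}, consider a time when $w=\Phi(y)$.

{\it Step 1.} We have $\nu\le0$, so $\dot\theta\ge0$ and the one-sided derivatives of $w$ do not exceed $\dot j$. Also, $|\nu|\le w$. For $Y\le k$ this holds because $|\nu|=\theta w$. For $Y>k$ we have $|\nu|=\theta w+\epsilon(y-1)$, and $y-1\le\Phi(y)$ on $[P,2-P]$ by concavity.

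By \eqref{down}, $1-\Phi(y)\ge3P/(1+P+y)$. This is equivalent to $(y-1-P)(y-2+P)\ge0$. Hence
\begin{equation}\label{yP}
y\le1+P .
\end{equation}

{\it Step 2.} Let $s_1=(1+2P)/(2(1+P+y))\le1/2$. We show that $\av{\chi s}>s_1\av\chi$. Since $J=k+A-sh-\bs D$, the second identity in \eqref{ibp} reads
\[
\av{sQ(s)}=\av{s(\bk+\bs D)}>0,\qquad\text{where}\quad Q(s)=(2s-1)(1-\theta s)-P+(P+y)s .
\]
We have $Q(s_1)=(2s_1-1)(\frac12-\theta s_1)\le0\le Q(\frac12)$ and $Q(1)>0$. So $Q(s)=(s-s_0)(\Lambda-2\theta s)$ with $s_0\in[s_1,\frac12]$ and $2\theta<\Lambda\le2+\theta+P+y\le5$. The function $\varrho(s)=(3-\theta s)/(\Lambda-2\theta s)$ is thus positive and increasing. Therefore $\av{\chi(s-s_0)}=\av{\varrho\,sQ}\ge\varrho(s_0)\av{sQ}>0$.

{\it Step 3.} By \eqref{jdot},
\[
-\dot j=|\nu|\av{s(k+A-sh)}+h\av{\chi s}+(j-k-A)\av\chi+\av{(\chi-|\nu|s)\bs D}.
\]
The last term is nonnegative. In the first one we use $s\ge\chi/3$, and then we apply Step 2. With
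\[
\Delta=A-hs_1=\frac{3(y-P)}{2(1+P+y)}=\frac{3y}{(2-P)(1+P+y)}\,w,
\]
we obtain
\begin{equation}\label{jest}
-\dot j>(2-j)\Big[w-\Delta+\frac{|\nu|}3(1+\Delta-\bk)\Big].
\end{equation}

Let $r=(2-P)/(2+y-P)$, so that $\Phi'(y)=(1-w)r/y$. We check that
\begin{equation}\label{last}
w-\Delta+\frac{|\nu|}3(1+\Delta)\ge r|\nu| .
\end{equation}
This inequality is affine in $|\nu|\in[0,w]$. For $\nu=0$ it says that $\Delta\le w$, which follows from \eqref{yP}. For $|\nu|=w$, we use the bound $(1+P+y)r\le\frac23(2-P)(1+P)$, again a consequence of \eqref{yP}. It gives
\[
(1+P+y)\Big[\frac43+\frac\Delta3-\frac{3y}{(2-P)(1+P+y)}-r\Big]\ge\frac{P+4P^2}6+\frac{4-11P}{6(2-P)}\,y .
\]
The right-hand side is affine in $y$, positive at $y=0$, and equal to $(1-2P)(2-P)/3>0$ at $y=2-P$. This proves \eqref{last}.

Finally, $r/y\ge1/3$ by \eqref{yP}, and $2-j\ge1-w$. Hence \eqref{jest} and \eqref{last} yield
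\[
-\dot j>(1-w)\,r|\nu|\Big(1-\frac{\bk}y\Big)=\Phi'(y)\,Y|\nu|=-\frac d{d\tau}\Phi(y),
\]
which proves \eqref{claim}.
\end{proof}

\end{document}
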